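# Absence of a Quantum Paramagnetic Phase in the Randomly Diluted Heisenberg Antiferromagnet on a Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of the site-diluted square-lattice Heisenberg antiferromagnet has a finite correlation length only below the percolation threshold. This holds for every spin $S$, including $S=1/2$. At every concentration between the threshold and the clean limit, the staggered susceptibility of the percolating cluster is infinite. Moreover, either this cluster is Néel ordered, or the averaged spin correlation decays no faster than $|x|^{-3}$. The proof combines the loop representation with a lower bound for random matchings in the plane.

---

Substituting Zn or Mg for Cu in La$_2$CuO$_4$ dilutes a spin-1/2 square-lattice antiferromagnet without frustrating it. Early measurements suggested that the order is lost well before the magnetic sites cease to percolate [1], whereas later ones followed it up to about the percolation threshold [2]. The theoretical question behind these experiments is whether quantum fluctuations can turn a percolating network of spins into a paramagnet.

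The standard model for this question is

$$
\mathcal H=J\sum_{\langle x,y\rangle}\epsilon_x\epsilon_y\,\mathbf S_x\cdot\mathbf S_y-h\sum_x\epsilon_x\eta_xS^z_x . \tag{1}
$$

Here $J>0$, the spins have size $S$, and the $\epsilon_x$ are independent, equal to 1 with probability $p$ and to 0 otherwise. The sign $\eta_x$ is $+1$ on sublattice $A$ and $-1$ on sublattice $B$, and $h\ge0$ is a staggered probe field. Classical spins order exactly when $p$ exceeds the site-percolation threshold $p_{\rm cl}\approx0.593$.

For $S=1/2$, early studies placed the magnetic threshold at $p^*=0.655$ or $0.695$ (see the account in [3]), leaving room for a quantum paramagnet above $p_{\rm cl}$. Kato *et al.* [3] concluded from simulations with $L\le48$ that $p^*=p_{\rm cl}$, and reported $S$-dependent exponents. Sandvik's larger simulations [4] supported the first conclusion but found classical static exponents. These conclusions rest on finite-size extrapolation. At $p=1$, Néel order has been proved for $S\ge1$ [5] and recently for $S=1/2$ [6]. Those proofs use reflection positivity, which dilution destroys. We know of no published proof that excludes a paramagnetic window above $p_{\rm cl}$.

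In this paper we exclude such a window for every $S$. We thus prove $p^*=p_{\rm cl}$, where $p^*$ is defined as the end of the phase with a finite correlation length. We do not prove that the order parameter is positive.

The mechanism is the random imbalance between the sublattices. Its physical importance was stressed by Wang and Sandvik [7], and Liu *et al.* [8] argued that it obstructs the short-distance pairing of vacancy-induced spins; see also [9]. We make this obstruction quantitative by means of the Ajtai–Komlós–Tusnády matching bound [10], a relative of which is the theorem that invariant matchings of random points of two colors in the plane have infinite mean length [11].

We work on an $L\times L$ torus with even $L\ge4$, at temperature $T=1/\beta$. We write $|x|$ for the lattice distance and $\mathbb E$ for the average over samples. Set $\Gamma(x,y)=\eta_x\eta_y\langle\mathbf S_x\cdot\mathbf S_y\rangle$ if $x$ and $y$ lie in the same cluster, and $\Gamma(x,y)=0$ otherwise.

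Finite clusters carry free moments, which must be left out of the magnetization. We therefore call a cluster *spanning* if it meets at least $L/2$ columns, and put $q_x=\eta_x$ on spanning clusters and $q_x=0$ elsewhere. Define

$$
G(x)=\frac1{L^2}\sum_y\mathbb E\,\Gamma(y,y+x),\qquad 
m(h)=\frac1{L^2}\sum_x\mathbb E\,q_x\langle S^z_x\rangle ,
$$

$$
\chi_{\rm s}=m'(0),\qquad m_{\rm s}=\lim_{h\downarrow0}\ \limsup_{L\to\infty,\ T\to0}m(h).
$$

A *ground-state limit* $G_\infty$ is a pointwise limit of $G$ along any sequence with $L\to\infty$, $T\to0$ and $h\to0$. This includes the order of limits used in simulations, in which $h=0$ and $T\to0$ first. Finally, let $\theta(p)$ be the percolation probability and put

$$
v=32e^2S^2J,\qquad b=\tfrac18c_0\,p^9(1-p)\,\theta(p),
$$

where $c_0>0$ is the absolute constant in the Lemma below.

**Theorem.** *Let $S\in\{1/2,1,3/2,\dots\}$.*

*(a) For $p_{\rm cl}<p<1$ and every $L$,*

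$$
m(h)\ge\frac{2Sh}{5v}\Big(b\sqrt{\ln\lfloor v/h\rfloor}-1\Big)\qquad(T\le h\le v/2), \tag{2}
$$

$$
\chi_{\rm s}\ge\frac{S}{2v}\Big(b\sqrt{\ln\lfloor v/T\rfloor}-1\Big)\qquad(T\le v/2). \tag{3}
$$

*(b) For $p_{\rm cl}<p<1$, one of two alternatives holds. If $m_{\rm s}>0$, some ground-state limit has long-range order: $\sum_{x,y\in D}G_\infty(x-y)\ge m_{\rm s}^2|D|^2$ for every finite set $D$. If $m_{\rm s}=0$, every ground-state limit satisfies*

$$
\sum_x\min(|x|,r)\,G_\infty(x)\ge\frac{Sb}{2}\sqrt{\ln r}\qquad\text{for all } r\ge2. \tag{4}
$$

*(c) For $p=p_{\rm cl}$, every ground-state limit satisfies $\sum_x|x|^2G_\infty(x)=\infty$. For $p<p_{\rm cl}$, every ground-state limit decays exponentially.*

Equation (4) rules out any bound $G_\infty(x)\le C|x|^{-3}(\ln|x|)^{-\gamma}$ with $\gamma>1/2$. In particular, it rules out a Griffiths paramagnet with exponentially decaying averaged correlations. Below, $c$, $C$ and $C_j$ denote positive constants, which are absolute unless stated otherwise.

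Our tool is the loop representation [12,13], which we recall. Rotate the spins on $B$ by $\pi$ about the $y$ axis. Write each spin as the symmetrized sum of $n=2S$ spins $1/2$. The term $-\mathbf s\cdot\mathbf s'$ for two such constituents on neighboring sites becomes $\frac12|\Phi\rangle\langle\Phi|-\frac14$, where $\Phi=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$. The field becomes uniform.

Expanding ${\rm Tr}\,e^{-\beta\mathcal H}$ gives the following picture.

- Each occupied site carries $n$ lines over the time circle of length $\beta$. They are joined through a uniformly random permutation at time $\beta/2$.
- Each pair of lines on neighboring sites carries a Poisson process of *links* of rate $J/2$.
- A path that reaches a link crosses it and reverses its direction in time. The lines thereby decompose into closed loops.
- A loop of total length $\ell$ has a constant spin $s=\pm\frac12$, with weight $e^{hs\ell}$.

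The loop measure is therefore the Poisson measure weighted by $\prod_{\rm loops}2\cosh(h\ell/2)$. Given the loops, their spins are independent, with means $\frac12\tanh(h\ell/2)$. The permutations can be moved to any time by relabeling the lines, so the statistics of loop lengths are the same at all times.

We call the intersections of the lines with time 0 *points*. Each occupied site has $n$ of them. Let $\ell_i$ and $s_i$ be the length and spin of the loop through point $i$.

In the rotated basis, $e^{-\beta\mathcal H}$ has nonnegative entries. So does the transverse part of $\eta_x\eta_y\mathbf S_x\cdot\mathbf S_y$, which is $\frac12(S_x^+S_y^-+{\rm h.c.})$ on equal sublattices and $\frac12(S_x^+S_y^++{\rm h.c.})$ on opposite ones. Hence, within a cluster,

$$
\Gamma(x,y)\ge\eta_x\eta_y\langle S^z_xS^z_y\rangle=\sum_{i\in x,\ j\in y}\langle s_is_j\rangle . \tag{5}
$$

Given the loops, the mean of $s_is_j$ is $\frac14$ if $i$ and $j$ share a loop. Otherwise it is $\frac14\tanh(h\ell_i/2)\tanh(h\ell_j/2)\ge0$.

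First, we extract a matching from the loops. Every loop can be oriented so that it runs upward on $A$ and downward on $B$. Suppose $\ell_i<\beta$, and follow the loop upward from $i$ until it first returns to time 0. It is too short to wind around the time circle, so it returns from above, at a point of the opposite sublattice. Following it upward from that point leads back to $i$. The points with $\ell_i<\beta$ are thus grouped into $A$–$B$ pairs, each lying on one loop.

Let $X_i$ be the distance from $i$ to its partner, and set $X_i=\infty$ if $\ell_i\ge\beta$. For a function $F$ of $X$ and $\ell$, write

$$
[F]=\frac1{nL^2}\,\mathbb E\Big\langle\sum_{i\ \text{in spanning clusters}}F(X_i,\ell_i)\Big\rangle .
$$

Then $[1]\le1$ and $m(h)=S\,[\tanh(h\ell/2)]$.

Call a function $g$ on the torus *admissible* if $|g(x)-g(y)|\le|x-y|$ and $|g|\le r$. Define the norm

$$
\|q\|_r=\max_{g\ \text{admissible}}\ \sum_xq_x\,g(x).
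$$

Regard $n\sum_xq_xg(x)$ as a sum over points. A pair at distance $X$ contributes at most $2\min(X,r)$, because its members have opposite signs. An unpaired point contributes at most $r$. This holds in every loop configuration, so

$$
[\min(X,r)]\ge L^{-2}\,\mathbb E\|q\|_r . \tag{6}
$$

The right-hand side depends only on the geometry of the vacancies. To bound it we need a lattice form of the lower bound of [10]. The proof follows the Lipschitz truncation method of Ambrosio, Stra and Trevisan [14].

**Lemma.** *Let $V$ be any set of sites of the torus. Let $\sigma_u$, $u\in V$, be independent uniform signs, and let $\sigma=0$ off $V$. Then $\mathbb E\|\sigma\|_r\ge c_0|V|\sqrt{\ln r}$ for all $r\ge2$, with an absolute constant $c_0>0$.*

*Proof.* Introduce the form

$$
\mathcal E(f,g)=\sum_{\langle x,y\rangle}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)+r^{-2}\sum_xf(x)g(x).
$$

Let $K$ be its Green function, so that $\mathcal E(K,g)=g(0)$ for all $g$, and put $\kappa=K(0)=\mathcal E(K,K)$. The Cauchy–Schwarz inequality gives $g(0)^2\le\kappa\,\mathcal E(g,g)$. The function $g(x)=\max\{0,\ln(r/(1+|x|))\}$ has $g(0)=\ln r$ and $\mathcal E(g,g)\le C\ln r$. Hence $\kappa\ge c\ln r$.

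Let $f(x)=\sum_{u\in V}\sigma_uK(x-u)$. Then

$$
\sum_u\sigma_ug(u)=\mathcal E(f,g)\ \text{ for all } g,\qquad \mathbb E\,\mathcal E(f,f)=\kappa|V| .
$$

Define $a\ge0$ by

$$
a(x)^2=r^{-2}f(x)^2+\sum_{y:\,|y-x|=1}\big(f(x)-f(y)\big)^2 .
$$

Independence of the signs gives $\mathbb E\,a(x)^2\le2\kappa$ and $\sum_x\mathbb E\,a(x)^2\le2\kappa|V|$. It also gives $\mathbb E\,a(x)^4\le3(\mathbb E\,a(x)^2)^2$. Therefore $\sum_x\mathbb E\,a(x)^4\le12\kappa^2|V|$.

Extend $f$ and $a$ periodically to $\mathbb Z^2$. Let $a^*(x)\ge a(x)$ be the supremum of the averages of $a$ over squares centered at $x$. We use two standard inequalities, whose constants do not depend on $L$:

$$
\sum_xa^*(x)^4\le C\sum_xa(x)^4,\qquad |f(x)-f(y)|\le C\,|x-y|\,\big(a^*(x)+a^*(y)\big).
$$

The first is the Hardy–Littlewood maximal inequality, with sums over one period. The second follows by summing the Poincaré inequality over dyadic squares around $x$ and $y$ [15].

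Fix $\lambda>0$ and let $\Omega=\{a^*>\lambda\}$. Outside $\Omega$, the function $f$ is $C_1\lambda$-Lipschitz with $C_1\ge1$, and $|f|\le\lambda r$. Extend it from the complement of $\Omega$ to a function $g$ on the torus obeying the same two bounds. (Take $g=0$ if the complement is empty.) Then $g/(C_1\lambda)$ is admissible.

Since $f-g$ vanishes outside $\Omega$, only sites in $\Omega$ and edges touching $\Omega$ contribute to $\mathcal E(f,f-g)$. On $\Omega$ both $a$ and $\lambda$ are at most $a^*$, so

$$
|\mathcal E(f,f-g)|\le\sum_{x\in\Omega}\big(a(x)^2+C\lambda\,a(x)\big)\le\frac{C}{\lambda^2}\sum_xa^*(x)^4 .
$$

Taking expectations gives $\mathbb E\,\mathcal E(f,g)\ge\kappa|V|(1-C_2\kappa/\lambda^2)$. With $\lambda^2=2C_2\kappa$, we obtain

$$
\mathbb E\|\sigma\|_r\ge\frac{\kappa|V|}{2C_1\lambda}\ge c\,|V|\sqrt\kappa . \qquad\square
$$

The charges $q_x$ are not independent, but they contain an independent part. Call a site *free* if both of its coordinates are even and the eight sites surrounding it are occupied. Free sites lie in $A$, and none of them belongs to the ring surrounding another. Emptying or filling free sites changes neither the connections among the other sites nor the columns that a cluster meets.

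Condition on the set of free sites and on the occupation of all other sites. This determines $q_x$ at the other sites. It also determines the set $W$ of free sites whose ring lies in a spanning cluster. Thus

$$
q=q^0+\sum_{u\in W}\epsilon_u\delta_u ,
$$

where $q^0$ is fixed and the $\epsilon_u$ are still independent with mean $p$.

Let $q'$ be a conditionally independent copy of $q$. The difference $q-q'$ consists of independent uniform signs on a random subset of $W$, which contains each site of $W$ with probability $2p(1-p)$. The triangle inequality and the Lemma give

$$
\mathbb E\|q\|_r\ge\tfrac12\,\mathbb E\|q-q'\|_r\ge c_0\,p(1-p)\,\mathbb E|W|\,\sqrt{\ln r}.
$$

A given site is connected to the boundary of the square of side $L-1$ around it with probability at least $\theta(p)$. By symmetry, it reaches the left or right side with probability at least $\theta(p)/2$, and its cluster is then spanning. The Harris inequality [16] now gives $\mathbb E|W|\ge(L^2/4)\,p^8\,\theta(p)/2$. Inserting this into (6), we arrive at the central estimate

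$$
[\min(X,r)]\ge b\sqrt{\ln r}\qquad(r\ge2). \tag{7}
$$

It holds for all $L$, $T$, $h$ and $S$.

Next, we show that a distant partner requires a long loop. Adding one link either splits a loop or merges two, and it preserves the total length. Since

$$
\cosh\alpha\cosh\alpha'\le\cosh(\alpha+\alpha')\le2\cosh\alpha\cosh\alpha'\qquad(\alpha,\alpha'\ge0),
$$

the weight grows by at most a factor 2. By the Mecke formula for Poisson processes, the joint density of any $k$ distinct links is then at most $J^k$. Summed over the pairs of lines on $k$ given edges, it is at most $(n^2J)^k$.

Let $k\le v\beta$ be a positive integer, and suppose that $X_i\ge k$ and $\ell_i<k/v$. Then $i$ has a partner. The part of the loop joining them projects to a lattice walk. Erase the cycles of this walk in chronological order and keep the first $k$ remaining steps.

The result is a self-avoiding path that starts at the site of $i$ and has a link on each edge. The link times $\tau_1,\dots,\tau_k$ satisfy $\sum_jd(\tau_{j-1},\tau_j)\le k/v$, where $\tau_0=0$ and $d$ is the distance on the time circle. The expected number of such paths with links is at most

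$$
4^k\,(n^2J)^k\,\frac{(2k/v)^k}{k!}\le\Big(\frac{8e\,n^2J}{v}\Big)^k=e^{-k}.
$$

Consequently,

$$
[\mathbf 1_{X\ge k}]\le[\mathbf 1_{v\ell\ge k}]+e^{-k}\qquad(1\le k\le v\beta). \tag{8}
$$

Summing over $k\le r$ and using (7), we find for integers $2\le r\le v\beta$ that

$$
[\min(v\ell,r)]\ge b\sqrt{\ln r}-1 . \tag{9}
$$

Now take $r=\lfloor v/h\rfloor$. We have

$$
\tanh(h\ell/2)\ge\tfrac25\min(h\ell,1)\ge\frac{2h}{5v}\min(v\ell,r),
$$

so (9) gives (2). At $h=0$ we have $\chi_{\rm s}=(S/2)[\ell]$, and (9) with $r=\lfloor v/T\rfloor$ gives (3). This proves part (a).

To pass from (7) to correlations in infinite volume, we must control pairs whose length diverges in the limit. We show that these can have positive density only if $m_{\rm s}>0$.

Let $Z(h)$ be the partition function of the spanning clusters, and let $w>0$. The inequality $\cosh(\alpha+\alpha')\ge\cosh\alpha\cosh\alpha'$ and Jensen's inequality give

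$$
\ln\frac{Z(h+w)}{Z(h)}\ge\Big\langle\sum_{\rm loops}\ln\cosh\frac{w\ell}2\Big\rangle_h\ge\frac w9\Big\langle\sum_{{\rm loops}:\ \ell\ge1/w}\ell\Big\rangle_h .
$$

The sums run over loops in spanning clusters. The last step uses that $\ln\cosh(y/2)/y$ is increasing and that $\ln\cosh(1/2)>1/9$.

Average over samples. By convexity of $\ln Z$, the left side is at most $w\beta L^2m(h+w)$. By invariance in time, the right side equals $(w/9)\,\beta nL^2\,[\mathbf 1_{\ell\ge1/w}]$. Taking $w=v/R$ and using (8), we get for integers $1\le R\le v\beta$

$$
[\mathbf 1_{X\ge R}]\le\frac9n\,m\Big(h+\frac vR\Big)+e^{-R}. \tag{10}
$$

Partners lie on the same loop. By (5), the expected number of pairs joining sites $x$ and $y$ is therefore at most $4\Gamma(x,y)$. Splitting (7) at $X=R$ gives

$$
b\sqrt{\ln r}\le\frac2S\sum_{|x|<R}\min(|x|,r)\,G(x)+r\Big\{\frac9n\,m\Big(h+\frac vR\Big)+e^{-R}\Big\}. \tag{11}
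$$

Take any ground-state limit at fixed $r$ and $R$. The function $m$ is increasing, so eventually $m(h+v/R)\le m(2v/R)$. If $m_{\rm s}=0$, the term in braces then vanishes as $R\to\infty$, and (4) follows.

If $m_{\rm s}>0$, choose a sequence with $L\to\infty$, $T\to0$ and $h\to0$ along which $m(h)\to m_{\rm s}$ and $G$ converges. By Jensen's inequality, the average over samples and translates of $D$ of

$$
\Big\langle\Big(\sum_{x\in D}q_xS_x^z\Big)^2\Big\rangle
$$

is at least $|D|^2m(h)^2$. By (5), it is at most $\sum_{x,y\in D}G(x-y)$ plus the contribution of pairs that lie in different spanning clusters. The probability of such a pair tends to zero as $L\to\infty$, because the infinite cluster on $\mathbb Z^2$ is unique [16]. This completes the proof of part (b).

Finally, we turn to $p\le p_{\rm cl}$. The cluster $\mathcal C$ of the origin is then almost surely finite, also at the threshold [17]. By the Lieb–Mattis theorem [18], its zero-field ground states form a single spin multiplet, and the scalar $\Gamma(x,y)$ has the same value in all of them. Every ground-state limit therefore equals $\mathbb E\,\Gamma(0,x)$, evaluated in this multiplet. For $p<p_{\rm cl}$ it is at most $S(S+1)$ times the connection probability, which decays exponentially [19].

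For $p=p_{\rm cl}$, let $Q=\sum_{x\in\mathcal C}\eta_x$. Each pair contains one point of each sublattice, so every loop configuration on $\mathcal C$ has at least $n|Q|$ unpaired points. Their loops have length at least $\beta$. Given the loops, any two of them contribute at least $\frac14\tanh^2(h\beta/2)$ to (5).

Suppose $|Q|\ge2$, and let $\rho$ be the largest integer with $(2\rho+1)^2\le|Q|/2$. At most $n|Q|/2$ points lie within distance $\rho$ of any site. Hence at least $n^2Q^2/2$ ordered pairs of unpaired points are at distance $\rho+1$ or more, and $(\rho+1)^2\ge|Q|/18$. Letting $\beta\to\infty$ and then $h\to0$, we obtain

$$
\sum_{x,y\in\mathcal C}|x-y|^2\,\Gamma(x,y)\ge\frac{S^2}{36}\big(|Q|^3-1\big),
$$

which also holds trivially for $|Q|\le1$. Translation invariance lets us average over the position of the origin in its cluster. This gives

$$
\sum_x|x|^2G_\infty(x)\ge\frac{S^2}{36}\Big(\mathbb E\,\frac{|Q|^3}{|\mathcal C|}-1\Big), \tag{12}
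$$

where the ratio is zero if the origin is vacant.

It remains to show that $Q$ is of order at least $|\mathcal C|^{1/2}$. Condition on the origin being occupied, and tile $\mathbb Z^2$ by $3\times3$ blocks with the origin at a corner site of its block. Explore the blocks one at a time, beginning with that of the origin. At each step, choose an unexplored block that contains a neighbor of a site already known to be in $\mathcal C$, and reveal its eight outer sites. If all eight are occupied, call the block *good* and leave its center hidden. Otherwise reveal the center too. Stop when no such block remains.

Let $N$ be the number of explored blocks and $N_{\rm g}$ the number of good ones, so that $|\mathcal C|\le9N$. Each new block is good with conditional probability at least $p^8$. The Chernoff bound gives

$$
\mathbb P\big(N=k,\ N_{\rm g}<p^8k/2\big)\le e^{-p^8k/8}.
$$

Given the exploration, the hidden centers are independent, and each belongs to $\mathcal C$ exactly when it is occupied. The conditional variance of $Q$ is therefore $p(1-p)N_{\rm g}$, and the conditional mean of $|Q|^3$ is at least $(p(1-p)N_{\rm g})^{3/2}$. It follows that

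$$
\mathbb E\,\frac{|Q|^3}{|\mathcal C|}\ge c\,\mathbb E|\mathcal C|^{1/2}-C, \tag{13}
$$

with constants depending only on $p$.

At $p_{\rm cl}$, the Aizenman–Barsky bound [19] states that $\mathbb E(1-e^{-y|\mathcal C|})\ge c\sqrt y$ for small $y>0$. If $\mathbb E|\mathcal C|^{1/2}$ were finite, dominated convergence would make the left side $o(\sqrt y)$. Hence it is infinite, and (12) and (13) prove part (c). $\square$

The proofs of (a) and (b) use the couplings only through their sign and an upper bound. They hold without change for arbitrary nearest-neighbor couplings $0<J_{xy}\le J$, even ones that depend on the vacancy configuration. Thus any concentration of vacancies $0<1-p<1-p_{\rm cl}$ also destroys the paramagnetic ground state of a dimerized square-lattice antiferromagnet. The random imbalance is essential: the argument gives nothing for a bilayer from which whole dimers are removed.

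In summary, for every spin size, exponential decay of the averaged ground-state correlations ends exactly at the percolation threshold. For $p_{\rm cl}<p<1$ the percolating cluster has an infinite staggered susceptibility, and it is either ordered or has correlations that satisfy (4). This rules out the paramagnetic window suggested by the early studies, with no extrapolation in $L$, $T$ or $p$.

The simulations [3,4] indicate that the ordered alternative is the one realized. We have not proved this, and we have not determined the critical exponents. Doing so will require more than the pairing constraint, since planar matchings with a length tail of order $1/r$ do exist [11].

---

[1] S.-W. Cheong *et al.*, Phys. Rev. B **44**, 9739 (1991).

[2] O. P. Vajk, P. K. Mang, M. Greven, P. M. Gehring, and J. W. Lynn, Science **295**, 1691 (2002).

[3] K. Kato, S. Todo, K. Harada, N. Kawashima, S. Miyashita, and H. Takayama, Phys. Rev. Lett. **84**, 4204 (2000); arXiv:cond-mat/9905379.

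[4] A. W. Sandvik, Phys. Rev. B **66**, 024418 (2002).

[5] E. J. Neves and J. F. Perez, Phys. Lett. A **114**, 331 (1986); T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[6] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[7] L. Wang and A. W. Sandvik, arXiv:cond-mat/0606159 and arXiv:0909.5211.

[8] L. Liu, H. Shao, Y.-C. Lin, W. Guo, and A. W. Sandvik, Phys. Rev. X **8**, 041040 (2018); arXiv:1804.06108.

[9] I. Kimchi, A. Nahum, and T. Senthil, arXiv:1710.06860; R. Bhola, S. Biswas, M. M. Islam, and K. Damle, arXiv:2007.04974.

[10] M. Ajtai, J. Komlós, and G. Tusnády, Combinatorica **4**, 259 (1984).

[11] A. E. Holroyd, R. Pemantle, Y. Peres, and O. Schramm, Ann. Inst. H. Poincaré Probab. Stat. **45**, 266 (2009).

[12] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

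[13] S. Todo and K. Kato, Phys. Rev. Lett. **87**, 047203 (2001).

[14] L. Ambrosio, F. Stra, and D. Trevisan, Probab. Theory Relat. Fields **173**, 433 (2019), Sec. 5; arXiv:1611.04960.

[15] P. Hajłasz, Potential Anal. **5**, 403 (1996).

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[17] L. Russo, Z. Wahrsch. Verw. Gebiete **56**, 229 (1981).

[18] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[19] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987); M. V. Menshikov, Soviet Math. Dokl. **33**, 856 (1986).
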